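\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\del}{\partial}
\newcommand{\pair}[1]{\langle#1\rangle}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\rk}{rk}
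\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\begin{document}

\title[Resonance and reducibility on reductive groups]
{Resonance and reducibility for hypergeometric systems on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apart from pyramids, an $A$-hypergeometric system has reducible monodromy exactly when its parameter is resonant. We prove this for Kapranov's hypergeometric systems on a connected reductive group, provided that no normal subgroup $\GL_n$ or $\mathrm{GSpin}_{2n+1}$, $n\ge2$, acts only through its standard or spin representation. No homogeneity, normality or Cohen--Macaulay condition is needed.

The proviso cannot be dropped. For groups with simple derived group we find all exceptions. They come from determinantal hypersurfaces in tori of dimension at most three.
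\end{abstract}

\subjclass{14F10, 14M27, 32S40, 33C70}
\keywords{hypergeometric, reductive monoid, tautological system, D-module, resonance, monodromy}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The hypergeometric systems of Gel'fand, Graev, Kapranov and Zelevinski{\u\i} are built from finitely many characters of a torus \cite{GKZ89}. Kapranov \cite{Kap98} replaced the torus by a connected reductive group $G$, and the characters by a finite set $A$ of irreducible representations $V_\omega$ whose sum $V$ is faithful. His system $M_A(\beta)$ governs the integrals
\[
\int g^{-\beta}\exp\Bigl(\sum_{\omega\in A}\tr(a_\omega\, g|_{V_\omega})\Bigr)\,dg
\]
as functions of the matrices $a_\omega$. Here $\beta$ is a character of the Lie algebra $\fg$. These systems are basic examples of tautological systems \cite{Hot98,LSY13}, and they are the differential counterparts of exponential sums over reductive groups \cite{FL24}.

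Let $\Lambda$ be the character lattice of a maximal torus, $W$ the Weyl group, and $\Omega\subseteq\Lambda$ the set of weights of $V$. A face $F$ of the cone $C=\QQ_+\Omega$ is \emph{resonant} if
\begin{equation}\label{eq:res}
\beta\in\Lambda+\CC F.
\end{equation}
The minimal resonant faces are the \emph{resonance centers}, and $\beta$ is \emph{resonant} if some proper face is. We call $(G,A,\beta)$ a \emph{pyramid} over $(G_0,A_0,\beta_0)$ if
\[
G=\GL_n\times G_0,\qquad A=\{\CC^n\}\sqcup A_0,\qquad \beta=k\cdot\tr+\beta_0
\]
with $n\ge1$ and $k\in\ZZ$. Passing from a pyramid to its base does not affect reducibility (Lemma~\ref{lem:pyr}). For a torus, the following is known.
\begin{enumerate}
\item[(I)] If $\beta$ is nonresonant, then $M_A(\beta)$ has irreducible monodromy.
\item[(II)] If $\beta$ is resonant and $(G,A,\beta)$ is not a pyramid, then $M_A(\beta)$ has reducible monodromy.
\end{enumerate}
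Under additional hypotheses, (I) goes back to \cite{GKZ90} and (II) to \cite{Wal07,Beu11}. Schulze and Walther \cite{SW12} proved both for all tori; see also \cite{Sai11}. For nonabelian $G$, holonomicity and upper bounds for the rank are in \cite{Kap98,FL24}. The closest irreducibility result that we know of is in \cite{GRSSW}. It gives a sufficient condition for cones over projective homogeneous spaces, where the boundary of the open orbit is one point.

Our purpose is to decide (I) and (II) for reductive groups. One kind of subgroup needs separate attention. Call a connected normal subgroup $H\subseteq G$ \emph{small} if $V$ is a sum of trivial $H$-modules and copies of a single module $U$, where $(H,U)$ is either $\GL_n$ with its standard representation or $\CC^*\cdot\Spin_{2n+1}$ with its spin representation, $n\ge2$. The projector $z_H$ onto the $U$-isotypic part of $V$ is then a central element of $\fg$.

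\begin{thm}\label{thm:A}
Let $G$ be any connected reductive group.
\begin{enumerate}
\item If $\beta$ is nonresonant, then $M_A(\beta)$ has irreducible monodromy.
\item Suppose that $M_A(\beta)$ has irreducible monodromy and that $(G,A,\beta)$ is not a pyramid. Then the $W$-average of the normal of each resonant facet is a multiple of $z_H$ for some small subgroup $H$.
\end{enumerate}
In particular, {\rm(I)} always holds, and {\rm(II)} holds whenever $G$ has no small subgroup.
\end{thm}

Statement (II) is false in general. If the derived group is simple, for instance if $G$ is the product of a torus with $\GL_n$ or with any simple group, we determine exactly when it fails.

\begin{thm}\label{thm:B}
Suppose that $[\fg,\fg]$ is simple, that $\beta$ is resonant, and that $(G,A,\beta)$ is not a pyramid. Then $M_A(\beta)$ has irreducible monodromy if and only if the following three conditions hold:
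\begin{enumerate}
\item $G=\GL_n\times T'$ with $n\ge2$ and $T'$ a torus, and
\[
A=\{\CC^n\otimes t^p\mid p\in P\}\sqcup\{t^q\mid q\in Q\}
\]
for sets $P\ni0$ and $Q$ of characters of $T'$;
\item $1\le\dim\CC P\le3$;
\item the resonance centers are the $n$ faces generated by $(\varepsilon_i+P)\cup Q$, where $\varepsilon_1,\dots,\varepsilon_n$ are the weights of $\CC^n$.
\end{enumerate}
\end{thm}

\begin{exa}
Let $G=\GL_n\times\CC^*$, $A=\{\CC^n,\CC^n\otimes t\}$ and $\beta=(-\tr,\gamma)$ with $\gamma\notin\ZZ$. This parameter is resonant. The residues of $t^{-\gamma}\det(a+tb)^{-1}dt/t$ at the $n$ roots of the determinant are solutions, and the monodromy permutes the lines they span transitively.
\end{exa}

We do not classify the exceptions when $G$ has both a small subgroup and several simple factors. There, Theorem~\ref{thm:A} only locates them.

The proof of (II) for tori compares the volume of a polytope with that of a face. For nonabelian $G$ the boundary orbits need not be groups, and we have no such comparison. We show instead that two composition factors of $M_A(\beta)$ have positive rank. The first belongs to a resonance center and is detected by integration over positive semidefinite operators, in the manner of Gindikin's Riesz distributions \cite{Gin75} (Section~\ref{sec:centers}). The second belongs to the open orbit. After a deformation of $\beta$, it is detected by a nondegenerate critical point. If no such point exists, then $G$ has a small subgroup or a direct factor with scalar center (Section~\ref{sec:hess}). This step adapts the link between dual defect and Cayley structures of toric varieties \cite{Est10,FI21}. Groups with scalar center are treated in Section~\ref{sec:scalar}, using hyperbolic localization \cite{Bra03} and a variant of the $\Gamma$-series of \cite{GKZ89}.

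\section{Hypergeometric system and Fourier transform}

\subsection{Hypergeometric D-module}

We fix a maximal torus $T\subseteq G$ with Lie algebra $\ft$. The members of $A$ are pairwise nonisomorphic, and $\ZZ\Omega=\Lambda$ since $V$ is faithful. Put
\[
E=\bigoplus_{\omega\in A}\End(V_\omega).
\]
We regard $G$ and $\fg$ as subsets of $E$. Then $\ft$ lies in the subalgebra $\CC^\Omega$ of operators that are scalar on each weight space of $V$. The trace form identifies $X=E^*$ with $E$. Characters of $\fg$ are identified with elements of $\Lambda_\CC^W$, and with invariant one-forms on $G$.

Let $Y$ be the closure of $G$ in $E$. Its ideal $I_Y$ consists of constant coefficient operators on $X$. For $\xi\in\fg$, let $L_\xi$ and $R_\xi$ be the vector fields $a\mapsto\xi a$ and $a\mapsto a\xi$ on $X$. Then
\[
M_A(\beta)=D_X\big/D_X\cdot\bigl(I_Y,\ L_\xi-\beta(\xi),\ R_\xi-\beta(\xi)\mid\xi\in\fg\bigr).
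\]
We do not require $G$ to contain the scalars, so confluent systems are included.

Let $x$ be coordinates on $X$. The \emph{rank} of a $D_X$-module $M$ is the dimension of $M(x)=\CC(x)\otimes_{\CC[x]}M$. Following \cite{SW12}, we say that $M$ has \emph{irreducible monodromy} if $M(x)$ is a simple differential module.

We write $N(\beta)$ for the $D_E$-module whose Fourier transform is $M_A(\beta)$. For a holonomic $D_E$-module $N$, let $r(N)$ be the rank of its Fourier transform. The function $r$ is additive, and $N$ is \emph{negligible} if $r(N)=0$. Suppose that $N$ is regular and monodromic for the scalar action. Then its Fourier transform corresponds to the Fourier--Sato transform of sheaves, and both modules have the same characteristic cycle in $E\times X$ \cite{Bry86}. In that case $r(N)$ is the multiplicity of $T_0^*E$, so it depends only on the Euler characteristics of the stalks.

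\subsection{Group action}

The $G\times G$-orbits in $Y$ correspond to the $W$-orbits of faces of $C$, compatibly with inclusion. The orbit $O_F$ contains the projector $e_F$ onto the sum of the weight spaces with weights in $F$ \cite[\S\S2.4, 2.6]{Kap98}. Since there are finitely many orbits, $N(\beta)$ is regular holonomic, and its subquotients are twisted equivariant \cite{Hot98}.

On the invertible elements of $E$, the module $N(\beta)$ is the direct image of the rank one connection $\calL_\beta$ on $G$ generated by $g^{-\beta}$. Let $J(\beta)$ be the direct image of $\calL_\beta$ in $E$. Its unique simple submodule is the intermediate extension $\IC(G,\calL_\beta)$.

\begin{lem}\label{lem:factors}
\begin{enumerate}
\item The perverse sheaf of any subquotient of $N(\beta)$ has zero stalks and costalks on $O_F$ if $F$ is not resonant.
\item Every composition factor of $J(\beta)$ is one of $N(\beta)$.
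\item If $F$ is resonant, then $J(\beta)$ has a composition factor with support $\overline{O_F}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the local system of $\calL_\beta$. Condition \eqref{eq:res} says that $\beta$ is integral on all cocharacters that vanish on $F$.

(1) The pullback of such a sheaf $K$ under the multiplication $G\times E\to E$ is $L\boxtimes K$. Choose a cocharacter $\nu$ vanishing on $F$ with $\pair{\beta,\nu}\notin\ZZ$. Since $\nu$ fixes $e_F$, the complex $\nu^*L\otimes K_{e_F}$ on $\CC^*$ is constant. Hence $K_{e_F}=0$. The same argument applies to the dual of $K$.

(2) Let $u\in J(\beta)$ be the image of the generator of $N(\beta)$, and put $N_k=D_E[s]\det^{s-k}u$. Then $N_0/sN_0$ is a quotient of $N(\beta)$, while $N_k/sN_k$ maps onto $J(\beta)$ for $k\gg0$. The $D_E$-module $N_k/N_0$ is holonomic, so the kernel and cokernel of $s$ on it have the same composition factors. By the snake lemma, so do $N_0/sN_0$ and $N_k/sN_k$.

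(3) Put $e=e_F$, $Y_e=\{y\in Y\mid ye=ey=e\}$ and $G_e=G\cap Y_e$. By the local structure theorem \cite[\S2.2]{Bri08}, the group $G_e$ is reductive and dense in $Y_e$, and near $e$ the pair $(Y,G)$ is analytically the product of $O_F$ with $(Y_e,G_e)$. A one-parameter subgroup of $G_e$ contracts $Y_e$ to $e$. So the stalk at $e$ of the direct image of $L$ is $H^*(G_e,L)$.

By resonance, $L$ is trivial on the identity component of $G_e$. This component is homotopy equivalent to a compact group of real dimension $\dim G_e$. Hence the perverse sheaf of $J(\beta)$ has a nonzero stalk at $e$ in degree $\dim G_e-\dim G=-\dim O_F$. An intersection complex on any other orbit closure has no such stalk.
\end{proof}

\subsection{Variation of the parameter}

``Very general'' means outside countably many proper subvarieties.

\begin{lem}\label{lem:open}
Let $S\subseteq\Lambda_\CC^W$ be a subspace and $\sigma\in S$ very general. Then $\rk M_A(\beta+\sigma)\le\rk M_A(\beta)$. If $M_A(\beta)(x)$ has no proper nonzero submodule, then neither has $M_A(\beta+\sigma)(x)$.
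\end{lem}

\begin{proof}
With $\sigma$ as an indeterminate, the equations define a differential module $\calM$ over $\CC(x)[\sigma]$. Their symbols do not involve $\sigma$. They cut out the union of the conormal bundles of the orbits, which is finite over the generic point of $X$. So $\calM$ is finitely generated, and the first claim follows from semicontinuity.

Choose elements that form a basis of $\calM$ at all points of a dense open subset of $S$. Those $\sigma$ at which some proper nonzero submodule is spanned by vectors with polynomial entries of degree at most $d$ form a constructible set. If the conclusion of the second claim fails, one of these sets is dense. It then contains almost all points of a line through $0$. Thus $\calM$ becomes reducible over $K(x)$, for a finite extension $K$ of the function field of that line.

Take a place of $K$ over $0$, and let $R\subseteq K(x)$ be the ring of the associated Gauss valuation. It is stable under the derivations and has residue field $\CC(x)$. The image of $R\otimes\calM$ in $K(x)\otimes\calM$ is a stable lattice whose reduction is a quotient of $M_A(\beta)(x)$. A proper nonzero submodule meets this lattice in a direct summand, so the reduction is reducible.
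\end{proof}

\subsection{Critical points}

Our lower bounds for ranks come from the following semiclassical estimate.

\begin{lem}\label{lem:crit}
Let $\calE$ be a simple connection on a smooth irreducible locally closed subvariety $O\subseteq E$. Let $S$ be a finite dimensional space of forms $\sigma=\sum s_i\,d\log f_i$, where the $f_i$ are units on $O$, and put $f^\sigma=\prod f_i^{s_i}$. Suppose that $d\tr(ay)-\sigma$ has $k$ nondegenerate zeros on $O$ for some $(a,\sigma)\in X\times S$. Then
\[
r(\IC(O,\calE\otimes f^\sigma))\ge k\qquad\text{for very general }\sigma\in S.
\]
\end{lem}

\begin{proof}
Call the zeros $y_1,\dots,y_k$, and choose polynomials $h_i$ with $h_i(y_j)=\delta_{ij}$. Let $u\ne0$ be a section of the direct image of $\calE$ that involves no normal derivatives. Let $h$ be a polynomial that vanishes on $\overline O\smallsetminus O$ but not on all of $O$. For each $\sigma$ and large $m$, the section $h^mf^\sigma u$ lies in the intermediate extension.

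For fixed $m$ and $d$, the existence of a nontrivial relation
\[
\sum_iP_i(\del)\,(h_ih^mf^\sigma u)=0,\qquad\deg P_i\le d,
\]
is a Zariski closed condition on $\sigma$. If the lemma fails, one of these conditions holds on all of $S$. There is then a nontrivial relation with $P_i\in\CC[\del,\sigma]$.

Let $P_i^{\rm top}$ be the homogeneous parts of the largest total degree that occurs. The terms of that degree in $\sigma$ and the normal derivatives give
\[
\sum_iP_i^{\rm top}(a,\sigma)h_i(y)=0
\]
whenever $y$ is a zero of $d\tr(ay)-\sigma$. Nondegenerate zeros persist under small changes of $(a,\sigma)$, and the matrix $(h_i(y_j))$ stays invertible. Hence all $P_i^{\rm top}$ vanish, a contradiction.
\end{proof}

Let $E_0\subseteq E$ be the centralizer of $T$. For $a\in E_0$, let $a_\mu$ be the trace of $a$ on the weight space of weight $\mu$. For $\sigma\in\Lambda_\CC^W$, the form $d\tr(ag)-\sigma$ on $G$ vanishes at $t\in T$ if and only if
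\begin{equation}\label{eq:crit}
\sum_{\mu\in\Omega}a_\mu t^\mu\mu=\sigma.
\end{equation}
If $t=1$, its Hessian is $Q_a(\xi)=\tr(a\xi^2)$. Choose $\fsl_2$-triples $(\xi_\alpha,\alpha^\vee,\xi_{-\alpha})$ and put $q_\alpha=\xi_\alpha\xi_{-\alpha}+\xi_{-\alpha}\xi_\alpha\in E_0$. For $\xi\in\ft$ we have
\begin{equation}\label{eq:hess}
Q_a\Bigl(\xi+\sum_\alpha c_\alpha\xi_\alpha\Bigr)
=\sum_{\mu}a_\mu\pair{\mu,\xi}^2+\sum_{\alpha>0}\tr(aq_\alpha)\,c_\alpha c_{-\alpha}.
\end{equation}
We write $\vol(\Omega)$ for the volume of the convex hull of $\Omega\cup\{0\}$, normalized with respect to $\ZZ\Omega$.

\begin{cor}\label{cor:vol}
For every $\beta$ we have $\rk M_A(\beta)\ge\vol(\Omega)$.
\end{cor}

\begin{proof}
Let $\chi$ be the sum of the weights of $V$, with multiplicities. It lies in the span of no proper face of $C$. Hence, for $\sigma=\chi$ and general $a\in E_0$, no proper face system of \eqref{eq:crit} has a solution in $T$. By Bernstein's theorem \cite{Ber75}, there are $\vol(\Omega)$ solutions, counted with multiplicity.

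The pairs $(t,a)$ solving \eqref{eq:crit} form an irreducible variety of dimension $\dim E_0$. It contains $(1,1)$, where the Hessian $\tr(\xi^2)$ is nondegenerate on $\fg$. So for general $a$ all solutions are nondegenerate zeros on $G$. Now apply Lemmas~\ref{lem:crit} and \ref{lem:open} with $S=\Lambda_\CC^W$.
\end{proof}

\section{Pyramids and resonance centers}\label{sec:centers}

If $G=G_1\times G_0$ and $A=A_1\sqcup A_0$, where $A_i$ consists of representations of $G_i$, then $M_A(\beta)=M_{A_1}(\beta_1)\boxtimes M_{A_0}(\beta_0)$. Both factors have positive rank. So if the product has irreducible monodromy, then so do the factors.

\begin{lem}\label{lem:pyr}
A pyramid has irreducible monodromy if and only if its base does.
\end{lem}

\begin{proof}
The system of $(\GL_n,\{\CC^n\},k\cdot\tr)$ has rank one and the rational solution $\det^k$. Hence $M_A(\beta)(x)$ arises from the differential module of the base by adjoining variables. The reduced echelon basis of a submodule is killed by the new derivations, so every submodule comes from the base.
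\end{proof}

\begin{prp}\label{prp:pos}
Let $F$ be a resonance center. Then no composition factor $N$ of $N(\beta)$ with support $\overline{O_F}$ is negligible.
\end{prp}

\begin{proof}
Choose Hermitian forms on the $V_\omega$ for which $G$ and $T$ are stable under adjoints. The Hermitian operators form a real structure $E_\RR$ of $E$, and $e=e_F$ lies in $E_\RR$. The set
\[
O^+=\{geg^*\mid g\in G\}
\]
is an orbit of a real form of $G\times G$, and hence a connected component of the real locus of $O_F$. It consists of positive semidefinite operators.

The stabilizer of $eV$ in $G$ is parabolic. It acts on $eV$ through a connected self-adjoint group $G_F$. The map $y\mapsto yV$ fibers $O^+$ over a flag variety, with contractible fiber $\{hh^*\mid h\in G_F\}$. Therefore $O^+$ is simply connected.

Write $N=\IC(O_F,\calE)$ and $\del O=\overline{O_F}\smallsetminus O_F$. The dual of $\calE$ has a nonzero flat section over $O^+$. Integration against it gives a nonzero $D_E$-linear map $\varphi$ from $N$ to the distributions on $E_\RR\smallsetminus\del O$. The flat section has moderate growth because $\calE$ is regular. As $O^+$ is semialgebraic, each $\varphi(v)$ extends to a tempered distribution on $E_\RR$ supported in the closure of $O^+$ (see \cite{Kas84}). The pairs consisting of $v\in N$ and such an extension form a $D_E$-module $\tilde N$, with an exact sequence
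\[
0\to B\to\tilde N\to N\to0.
\]
Tempered distributions have finite order, so every element of $B$ is killed by a power of the ideal of $\del O$.

No proper face of $F$ is resonant. By Lemma~\ref{lem:factors}(1), $N$ is the derived $!$-extension of its restriction to $E\smallsetminus\del O$. Hence $\Ext^1(N,B)=0$, and the sequence splits. So $N$ embeds into the tempered distributions supported in the positive semidefinite cone. The Laplace transform now embeds the Fourier transform of $N$ into the holomorphic functions on a tube domain. These have no $\CC[x]$-torsion, whence $r(N)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
By Lemma~\ref{lem:factors}(1), $N(\beta)=\IC(G,\calL_\beta)$. So $M_A(\beta)$ is simple. It has positive rank, and therefore $M_A(\beta)(x)$ is simple.
\end{proof}

Lemma~\ref{lem:factors} and Proposition~\ref{prp:pos} also give our test for reducibility.

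\begin{cor}\label{cor:test}
Suppose that $M_A(\beta)$ has irreducible monodromy. Then the resonance centers form a single $W$-orbit. Exactly one composition factor of $N(\beta)$ is not negligible, and its support is $\overline{O_F}$ for a resonance center $F$. In particular, $\IC(G,\calL_\beta)$ is negligible if $\beta$ is resonant.\qed
\end{cor}

\section{Degenerate Hessians and small subgroups}\label{sec:hess}

In this section, products of elements of $\ft$ are taken in the algebra $\CC^\Omega$. An idempotent in $\ft$ is a cocharacter, since $\ZZ\Omega=\Lambda$.

\begin{lem}\label{lem:idem}
Let $e_1,\dots,e_r\in\ft$ be nonzero orthogonal idempotents permuted by $W$. If one of them is not central, then some of them are the diagonal matrix units of a small subgroup $\GL_m$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_m$, $m\ge2$, be an orbit of the Weyl group of a simple factor $\fg_s$. The differences $e_i-e_j$ span the Cartan subalgebra of $\fg_s$, so $\fg_s$ has rank $m-1$. Each root $\alpha$ of $\fg_s$ is nonzero on some $e_i$, and then $e_i-e_j=\pair{\alpha,e_i}\alpha^\vee$ with $e_j=s_\alpha e_i$. Evaluation on a weight in the support of $e_i$ gives $\pair{\alpha,e_i}=\pm1$.

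The coroots of $\fg_s$ thus form an irreducible subsystem of full rank in $\{e_i-e_j\}$, which must be the whole system. So $\fg_s=\fsl_m$. By orthogonality, each weight restricts to zero or to a weight of the standard representation of $\fg_s\oplus\CC(e_1+\dots+e_m)$.
\end{proof}

Let $S\subseteq\Lambda_\CC$ be a $W$-stable subspace, with annihilator $S^\perp\subseteq\ft$. Put
\[
\fa_S=\Bigl\{(a_\mu)_{\mu\in\Omega}\Bigm|\sum a_\mu\mu\in S\Bigr\},
\]
and let $K(a)\subseteq\ft$ be the kernel of the form $\sum a_\mu\pair{\mu,\xi}^2$.

\begin{lem}\label{lem:cayley}
For general $a\in\fa_S$, the (nonunital) algebra generated by $K(a)$ is spanned by orthogonal idempotents in $S^\perp$. These do not depend on $a$ and are permuted by $W$.
\end{lem}

\begin{proof}
The triples $(t,a,\sigma)\in T\times\CC^\Omega\times S$ solving \eqref{eq:crit} form a variety $Z\cong T\times\fa_S$ of dimension $|\Omega|+\dim S$. Let $\pi$ be its projection to $\CC^\Omega\times S$. It is $T$-equivariant, and the kernel of $d\pi$ at $(1,a,\sigma)$ is $K(a)$. For general $a$, the map $\pi$ has constant rank near this point. Its image there is a manifold $Z'$ of codimension $k=\dim K(a)$.

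On $Z$, the function $\phi=\sum a_\mu t^\mu-\pair{\sigma,\log t}$ satisfies
\[
d\phi=\sum t^\mu\,da_\mu-\pair{d\sigma,\log t}.
\]
So $\phi$ descends locally to $Z'$. Along a fiber of $\pi$, the covector $((t^\mu)_\mu,-\log t|_S)$ therefore has a fixed restriction to the tangent space of $Z'$. It thus moves in an affine space of dimension $k$, and by dimension it fills an open subset of that space. Consequently, the fiber is open in $1+K(a)\subseteq\CC^\Omega$, and $\log t|_S$ is an affine function on it.

For $\xi\in K(a)$ and small $c$, it follows that $\log(1+c\xi)$ lies in $\ft$ and is linear in $c$ modulo $S^\perp$. Hence $\xi^j\in S^\perp$ for all $j\ge2$. If $\xi$ is general, these powers span the algebra generated by $K(a)$. Finally, $\CC^\Omega$ has only finitely many subalgebras, and $\fa_S$ is irreducible and $W$-stable.
\end{proof}

\begin{lem}\label{lem:root}
Let $S\subseteq\Lambda_\CC^W$ be a subspace. If $q_\alpha\in S^\perp$ for some root $\alpha$, then $G$ has a small subgroup $H$ with $z_H\in S^\perp$.
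\end{lem}

\begin{proof}
In the $\fsl_2$-module of highest weight $k$, the operator $q_\alpha$ acts on the weight $j$ by $(k(k+2)-j^2)/2$. Since $q_\alpha\in\ft$, this is affine in $j$, and so $k\le1$. Thus $e=(q_\alpha+\alpha^\vee)/2\in S^\perp$ is the projector onto the weights $\mu$ with $\pair{\mu,\alpha^\vee}=1$.

Let $\fg_s$ be the simple factor containing $\alpha$, and let $U$ be a nontrivial irreducible $\fg_s$-submodule of $V$. The coweight defined by $e$ has exactly two eigenvalues on $U$. By the classification of such pairs \cite[1.3.9]{Del79}, there are three possibilities:
\begin{itemize}
\item $U$ is the standard representation of $\fsl_n$ or its dual;
\item $U$ is the standard representation of $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$, and $eU$ is maximal isotropic;
\item $U$ is an exterior power for $\fsl_n$, a spin representation or a half-spin representation, and $e$ is a coordinate function, up to a sign and a constant.
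\end{itemize}
The coroot $\alpha^\vee$ equals $1$ on all weights of $eU$. In this list, that happens only for $\fsl_n$ with $\dim U=n$ and $\dim eU=1$, and for the spin representations of $\mathfrak{so}_{2n+1}$, including $\mathfrak{sp}_4=\mathfrak{so}_5$. In these cases $e$ determines $U$. The average of $e$ over the Weyl group of $\fg_s$ lies in $S^\perp$ and is a positive multiple of the projector onto the $U$-isotypic part.
\end{proof}

We say that $G$ has \emph{scalar center} if the center of $\fg$ is $\CC\cdot1\subseteq E$.

\begin{prp}\label{prp:split}
Let $\zeta\ne0$ be central in $\fg$, and let $S\subseteq\Lambda_\CC^W$ be its annihilator. Suppose that no small subgroup $H$ has $z_H\in\CC\zeta$, and that $Q_a$ is degenerate for all $a\in E_0$ with $\sum a_\mu\mu\in S$. Then:
\begin{enumerate}
\item for general such $a$, the kernel of $Q_a$ is $\CC\zeta$;
\item $(G,A)=(G_1\times G_0,A_1\sqcup A_0)$, where $G_1$ has scalar center $\CC\zeta$.
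\end{enumerate}
\end{prp}

\begin{proof}
The $a$ in question form the orthogonal complement of $S^\perp$ in $E_0$. By Lemma~\ref{lem:root}, all $\tr(aq_\alpha)$ are nonzero for general $a$. So the kernel of $Q_a$ is $K(a)$, by \eqref{eq:hess}. The central elements of $S^\perp$ are the multiples of $\zeta$. Hence the idempotents of Lemma~\ref{lem:cayley} are central by Lemma~\ref{lem:idem}, and there is exactly one, say $z\in\CC\zeta$. This proves (1).

For $\xi\in\ft$ we now have $\tr(az\xi)=0$ for all these $a$, so $z\ft\subseteq S^\perp\subseteq\ft$. The reflection $s_\alpha$ negates $z\alpha^\vee$, which is therefore $0$ or $\alpha^\vee$. So each simple factor acts trivially on $zV$ or on $(1-z)V$. Thus $\fg=z\fg\oplus(1-z)\fg$, and the center of $z\fg$ lies in $S^\perp$. This proves (2).
\end{proof}

\section{Groups with scalar center}\label{sec:scalar}

Throughout this section, $G$ has scalar center and no small subgroup. Our aim is the following statement.

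\begin{prp}\label{prp:scalar}
If $\beta$ is resonant and $M_A(\beta)$ has irreducible monodromy, then $G=\GL_1$.
\end{prp}

Let $\fg_s$ be the simple factors of $\fg$, with Cartan subalgebras $\ft_s$. Then $\Lambda_\CC=\CC b\oplus\bigoplus_s\ft_s^*$, where $b$ is the barycenter of the weights of any $V_\omega$. It is an interior point of $C$. The coefficient of $b$ is called the \emph{degree}; all weights have degree one.

For $\Omega'\subseteq\Omega$ and $u\in\CC\Omega'$, embed the torus with character lattice $\ZZ\Omega'$ in $\CC^{\Omega'}$. We write $\IC(\Omega',u)$ for the intermediate extension of the connection generated by $t^u$.

\subsection{Passage to the maximal torus}

\begin{lem}\label{lem:transfer}
If $\IC(G,\calL_\beta)$ is negligible, then so is $\IC(\Omega,-\beta)$.
\end{lem}

\begin{proof}
We work with monodromic perverse sheaves and suppress shifts. Let $N$ be the sheaf of $\IC(G,\calL_\beta)$, and $M$ its Fourier--Sato transform.

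Proposition~\ref{prp:split}(1) applies with $\zeta=1$ and $S=0$. It gives $a\in E_0$ orthogonal to $\fg$ such that $Q_a$ has kernel $\CC\cdot1$. Modulo scaling of $G$, the projection $T_G^*E\to X$ is then an immersion at $(1,a)$. Its local image is a smooth hypersurface germ $Z_1$ with conormal vector $1$ at $a$. In particular, $Z_1$ is transversal to $E_0$.

The sheaf $M$ is simple and has proper support containing $Z_1$. So it is an intersection complex on a hypersurface of which $Z_1$ is a branch. Near $a$ it splits according to the branches, say $M=M_1\oplus M_2$ with $M_1$ supported on $Z_1$. Near $(a,1)$ the characteristic cycle of $M$ is $T_{Z_1}^*X$, with multiplicity one. By \cite[Prop.~6.6.1]{KS90}, $M$ is microlocally the constant sheaf on $Z_1$ there. Hence the local system defining $M_1$ extends over $Z_1$, and $M_1=\CC_{Z_1}$.

Conjugation by a general cocharacter gives a decomposition $E=E_-\oplus E_0\oplus E_+$. Let $p\colon E_0\oplus E_+\to E_0$ be the projection, and put
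\[
\Psi(K)=Rp_!(K|_{E_0\oplus E_+}).
\]
The Fourier--Sato transform exchanges linear restrictions and proper direct images \cite[\S3.7]{KS90}. By base change it commutes with $\Psi$. On conjugation equivariant complexes, $Rp_!$ is the $!$-restriction to $E_0$ \cite{Bra03}, so $\Psi(M)$ can be computed locally. By transversality, $\Psi(M)$ has the direct summand $\CC_{Z_1\cap E_0}$ near $a$.

The invertible elements of $Y\cap(E_0\oplus E_+)$ form a Borel subgroup. So on the invertible part of $E_0$, the complex $\Psi(N)$ is the local system of $\calL_\beta|_T$. Consequently $\IC(\Omega,-\beta)$ is a composition factor of a perverse cohomology sheaf of $\Psi(N)$. It is the only factor with $(1,a)$ in its microsupport, and its multiplicity there is one.

Let $M'$ be the Fourier--Sato transform of this factor on $E_0$. Near $a$, it is a subquotient of a sum $\CC_{Z_1\cap E_0}\oplus M''$. The first summand accounts for the whole multiplicity at $(a,1)$, so the two summands have no common composition factor. It follows that $M'$ has $\CC_{Z_1\cap E_0}$ as a local direct summand. A simple perverse sheaf with full support has no such summand. Hence $M'$ has proper support.
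\end{proof}

\subsection{Three toric lemmas}

\begin{lem}\label{lem:slice}
Let $\Omega'\subseteq\Omega$ lie in no facet of $C$, and let $B\subseteq\Omega$ be linearly independent modulo $\CC\Omega'$. Suppose that
\[
u\equiv u'+\sum_{\mu\in B}u_\mu\mu\pmod\Lambda,\qquad u'\in\CC\Omega',\quad u_\mu\in\CC.
\]
If $\IC(\Omega,u)$ is negligible, then so is $\IC(\Omega',u')$.
\end{lem}

\begin{proof}
We may assume that the congruence is an equality and that each integral $u_\mu$ is zero. Let $\calM$ be the Fourier transform of the direct image of the connection generated by $t^u$. It is the top cohomology of the twisted de Rham complex of $t^u\exp(\sum x_\mu t^\mu)$. As a $\CC[x]$-module it thus has generators $[w]$, $w\in u+\Lambda$, and the vector-valued relations
\begin{equation}\label{eq:rel}
w\,[w]+\sum_{\mu\in\Omega}x_\mu\,\mu\,[w+\mu]=0.
\end{equation}
Define $\calM'$, $x'$ and $[w]'$ in the same way for $(\Omega',u')$. Suppose that $\IC(\Omega',u')$ is not negligible. Then the unique simple submodule of $\calM'$ is torsion free, so all $[w]'$ are nonzero in $\calM'(x')$.

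For $w\in u+\Lambda$ put
\[
\Phi_w=\sum_k\ \prod_{\mu\notin\Omega'}\frac{x_\mu^{k_\mu}}{\Gamma(k_\mu+1)}\ \Bigl[w+\sum_{\mu\notin\Omega'}k_\mu\mu\Bigr]'.
\]
Here $k_\mu\in\ZZ-u_\mu$ for $\mu\in B$, the other $k_\mu$ lie in $\NN$, and we keep only the terms whose bracket is defined. The exponents outside $B$ determine those in $B$. So $\Phi_w$ lies in a torsion free module of formal series over $\calM'(x')$.

For $\mu\notin\Omega'$, the series $x_\mu\Phi_{w+\mu}$ arises from $\Phi_w$ by multiplying the $k$-th term by $k_\mu$. Hence the $\Phi_w$ satisfy \eqref{eq:rel}, term by term, and $[w]\mapsto\Phi_w$ is $\CC[x]$-linear.

Take $w=u+m\sum_{\mu\in\Omega'}\mu$. The sum is interior to $C$, so for $m\gg0$ the element $[w]$ lies in the Fourier transform of $\IC(\Omega,u)$. The term of $\Phi_w$ with $k_\mu=-u_\mu$ on $B$ and $k_\mu=0$ elsewhere is nonzero. So $[w]$ is not torsion.
\end{proof}

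\begin{lem}\label{lem:simplex}
Let $U$ be an irreducible module over a simple Lie algebra, and let $n$ be the order of its highest weight modulo the root lattice. Then $U$ has $n$ affinely independent weights with sum zero.
\end{lem}

\begin{proof}
The weights of $U$ include those of the trivial or minuscule module in the same class, so we may take $U$ to be that module. For $n=1$ use $0$, and for $n=2$ use a weight and its negative. Three cases remain.

For $\bigwedge^k\CC^m$, divide the basis into $n$ cyclically ordered blocks of size $g=\gcd(k,m)$, and take the unions of $k/g$ consecutive blocks. The corresponding circulant matrix is invertible since $\gcd(k/g,n)=1$.

For $D_l$ with $l$ odd and $n=4$, take the four weights of a half-spin module of $D_3$. Extend two of them by $(\frac12,\dots,\frac12)$ and the other two by its negative.

For $E_6$, the restriction of $U$ to $\fsl_3^3$ contains a tensor product of two three-dimensional modules. Take its three diagonal weights.
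\end{proof}

Fix $\omega\in A$. Its weight set is $\Omega(\omega)=b+\prod_s\Omega_{\omega,s}$ with $\Omega_{\omega,s}\subseteq\ft_s^*$. Lemma~\ref{lem:simplex} provides simplices $\Delta_{\omega,s}\subseteq\Omega_{\omega,s}$ centered at $0$, with $n_{\omega,s}$ vertices. For a set $I$ of simple factors, put
\[
\Omega(\omega,I)=b+\prod_{s\in I}\Delta_{\omega,s}\times\prod_{s\notin I}\Omega_{\omega,s}.
\]
We write $\Pi(\omega)$ for this set if $I$ consists of all factors. Each of these sets has barycenter $b$, and so lies in no facet of $C$. For $s\in I$, the barycentric coordinates of $\Delta_{\omega,s}$ extend to linear forms on $\CC\Omega(\omega,I)$, which we call the \emph{$s$-coordinates}. They take the value $1/n_{\omega,s}$ at $b$.

\begin{lem}\label{lem:product}
Let $I\ne\emptyset$ and $u\in\CC\Omega(\omega,I)$. Suppose that for each $s\in I$ we have $n_{\omega,s}\ge2$ and no $s$-coordinate of $u$ is an integer. If $\IC(\Omega(\omega,I),u)$ is negligible, then there is a factor $\fg_s=\fsl_m$ with $s\notin I$ that acts on $V_\omega$ through an $m$-dimensional representation. Moreover, $m$ exceeds the dimension $d$ of the product of the other factors of $\Omega(\omega,I)$.
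\end{lem}

\begin{proof}
Put $\Omega'=\Omega(\omega,I)$, and let $S\ne0$ be the span of the $\Delta_{\omega,s}$ with $s\in I$. For small $\sigma\in S$, the facets defined by the $s$-coordinates are not resonant for $u+\sigma$. So $\IC(\Omega',u+\sigma)$ has zero stalks on the corresponding divisors. Off these divisors, $t^\sigma$ defines a local system. Hence the Euler characteristics of the stalks do not depend on $\sigma$, and all these modules are negligible. By Lemma~\ref{lem:crit}, we have $K(a)\ne0$ for all $a\in\fa_S$, where both are formed for $\Omega'$.

The set $\Omega'$ is the weight set of a group with scalar center, obtained by replacing the factors $s\in I$ with $\SL_{n_{\omega,s}}$. So Lemmas~\ref{lem:idem} and \ref{lem:cayley} apply to it. For general $a$ we have $1\notin K(a)$, since $\sum a_\mu\mu\ne0$. Thus $K(a)$ lies in the span of the diagonal units $e_1,\dots,e_m\in S^\perp$ of a factor $\fsl_m$, whose sum is $1$. This factor is not in $I$.

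Put $v_i=\sum_{\pair{\mu,e_i}=1}a_\mu\mu$. These vectors lie in the $d$-dimensional common kernel of $e_1,\dots,e_m$, and they are subject only to the condition $\sum v_i\in S$. A nonzero element of $K(a)$ is a linear relation among them. Since $S\ne0$, this forces $m>d$.
\end{proof}

\subsection{Nonintegral parameters}

\begin{prp}\label{prp:toric}
Let $u=\tau b\notin\Lambda$ be a parameter whose resonance centers are all $W$-conjugate. Then $\IC(\Omega,u)$ is not negligible.
\end{prp}

\begin{proof}
Suppose that it is. If $\tau\notin\ZZ$, then $u$ is nonresonant for $\Pi(\omega)$, which contradicts Lemma~\ref{lem:slice} and Proposition~\ref{prp:pos}. So $\tau\in\ZZ$.

\emph{Step 1: each $\omega$ has a dominant factor.}
Let $I$ be the set of factors $s$ with $n_{\omega,s}\nmid\tau$. It is not empty: otherwise $\tau b$ would differ from $\tau$ times a weight by a sum of roots. Apply Lemmas~\ref{lem:slice} and \ref{lem:product} to $\Omega(\omega,I)$. They give a factor $s(\omega)$ of type $\fsl_{m(\omega)}$, with $m(\omega)\mid\tau$ and $m(\omega)>d$. We claim that for $s\ne s(\omega)$:
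\begin{enumerate}
\item[(a)] $n_{\omega,s}<m(\omega)$;
\item[(b)] if $\fg_s=\fsl_k$ with $k\mid\tau$ acts nontrivially on $V_\omega$, then $k<m(\omega)$.
\end{enumerate}
If $s\in I$, then $n_{\omega,s}\le d+1\le m(\omega)$, and $n_{\omega,s}\ne m(\omega)$ since $m(\omega)\mid\tau$. If $s\notin I$ acts nontrivially, then $n_{\omega,s}\le\dim\ft_s+1\le d$, because $I$ contributes at least $1$ to $d$. A factor as in (b) is not in $I$, so both claims follow. In particular, $m(\omega)\ge3$.

\emph{Step 2: all $m(\omega)$ are equal.}
Suppose that $m(\omega')<m=m(\omega)$, and put $s=s(\omega)$. By (b), the factor $s$ acts trivially on $V_{\omega'}$. By (a), all $n_{\omega',p}$ are less than $m$. We construct $\mu_0\in\Pi(\omega')$ and a set $B\subseteq\Pi(\omega')$, independent modulo $\CC\Omega(\omega)$, such that
\[
\mu_0\in u''+\CC B,\qquad u''\in\CC\Omega(\omega),\qquad\deg u''\in\{1,\dots,m-1\}.
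\]

Modulo $\CC\Omega(\omega)$, the set $\Pi(\omega')$ becomes the product of the $\Delta_{\omega',p}$ over the factors $p$ that act trivially on $V_\omega$. If this product is a point, take $B=\emptyset$ and $u''=\mu_0$. Otherwise it has a facet, defined by a $p$-coordinate $\ell$. Let $B$ lift an affine basis of vertices of that facet, and choose $\mu_0$ with $\ell(\mu_0)=1$. The image of $B$ is a linear basis of the span of the product, so $u''$ is determined. Its component in $\ft_p^*$ vanishes and $\ell(u'')=1$. Hence $\deg u''=n_{\omega',p}$, as required.

The component of $u''$ in $\ft_s^*$ also vanishes. So all $s$-coordinates of $u+u''$ equal $(\tau+\deg u'')/m\notin\ZZ$. By Lemma~\ref{lem:slice}, $\IC(\Omega(\omega),u+u'')$ is negligible. Lemma~\ref{lem:product} with $I=\{s\}$ now gives another factor $s'$ with $n_{\omega,s'}\ge m$. This contradicts (a).

\emph{Step 3: the dominant factors coincide.}
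Let $m$ be the common value of the $m(\omega)$. Call the pair consisting of $s(\omega)$ and its $m$-dimensional module in $V_\omega$ the \emph{type} of $\omega$. By (b), the factor $s(\omega)$ acts trivially on $V_{\omega'}$ unless $s(\omega')=s(\omega)$.

Fix a type $(s,U)$, and let $\varepsilon$ be a weight of $U$. Let $\varpi\in\ft_s$ take the value $(m-1)/m$ on $\varepsilon$ and $-1/m$ on the other weights of $U$. Since $m\ge3$, it attains its maximum on $\Omega$ exactly at the weights with component $\varepsilon$ in $\ft_s^*$. These weights generate a face containing $b+\varepsilon$. That face is resonant, because $m\mid\tau$ puts $\tau\varepsilon$ in the root lattice. So it contains a resonance center, which is nonzero as $u\notin\Lambda$.

Centers obtained from different types are not conjugate, as their components in $\ft_s^*$ show. So there is only one type. But then $\fg_s$ and the scalars generate a small subgroup, a contradiction.
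\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:scalar}]
By Corollary~\ref{cor:test} and Lemma~\ref{lem:transfer}, the resonance centers are conjugate and $\IC(\Omega,-\beta)$ is negligible. Proposition~\ref{prp:toric} gives $\beta\in\Lambda$. So the resonance center is $\{0\}$, and $\rk M_A(\beta)=1$ by Corollary~\ref{cor:test}. Then $\vol(\Omega)=1$ by Corollary~\ref{cor:vol}, which means that $\Omega$ is a basis of $\Lambda$. The dual basis consists of orthogonal idempotents. They are central by Lemma~\ref{lem:idem}, so there is only one.
\end{proof}

\section{Resonance implies reducibility}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Let $\nu$ be the primitive inner normal of a resonant facet, and $\zeta$ its $W$-average. The sum of the weights of $V$ is $W$-invariant and positive on $\nu$, so $\zeta\ne0$. Suppose that no small subgroup $H$ has $z_H\in\CC\zeta$.

Let $S\subseteq\Lambda_\CC^W$ be the annihilator of $\zeta$. The facet is resonant for every parameter in $\beta+S$. By Lemma~\ref{lem:open} and Corollary~\ref{cor:test}, $\IC(G,\calL_{\beta+\sigma})$ is negligible for very general $\sigma\in S$. By Lemma~\ref{lem:crit}, the form $Q_a$ is then degenerate whenever $a\in E_0$ and $\sum a_\mu\mu\in S$. So Proposition~\ref{prp:split} gives a decomposition $G=G_1\times G_0$, where $G_1$ has scalar center $\CC\zeta$ and no small subgroup.

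The weights of $A_0$ are nonnegative on $\nu$. Their sum is $W$-invariant and vanishes on $\zeta$, so each of them vanishes on $\nu$. Thus $\nu$ is a facet normal for $(G_1,A_1)$, and $\beta_1$ is resonant. The factor $M_{A_1}(\beta_1)$ has irreducible monodromy. By Proposition~\ref{prp:scalar}, $G_1=\GL_1$, and so $\beta_1\in\ZZ$. Hence $(G,A,\beta)$ is a pyramid, contrary to the hypothesis.
\end{proof}

\section{The determinantal exceptions}

We begin with a Hessian computation. Let $(H,U)$ be one of the pairs in the definition of a small subgroup. Its weight polytope is a simplex or a cube. Let $e\in\End(U)$ be the projector of an edge, which has rank two, and put $O=HeH$. Set $\fk=e\End(U)e$ if $H=\GL_n$, and $\fk=\CC e$ in the spin case.

\begin{lem}\label{lem:edge}
There is $c\in\End(U)$ such that $\tr(cy)$, as a function on $O$, has a critical point at $e$ whose Hessian has kernel $\fk$.
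\end{lem}

\begin{proof}
The matrices of rank two near $e$ have the block form
\[
y=\begin{pmatrix}h&hv'\\vh&vhv'\end{pmatrix},\qquad h=1+\eta\in\GL_2.
\]
For $H=\GL_n$ take $c=1-e$, so that $\tr(cy)=\tr(vhv')$.

For $\Spin_5=\mathrm{Sp}_4$, the orbit $O$ is obtained by requiring $v$ and $v'$ to be symmetric. Let $j$ be a skew $2\times2$ matrix with $j^2=-1$. The linear function $\tr(jvh)+\tr(jhv')+\tr(vhv')$ of $y$ is critical at $e$. Its quadratic part does not involve the scalar part of $\eta$. For traceless $\eta$, the matrices $j\eta$ and $\eta j$ are symmetric, and the quadratic part equals
\[
\tr\bigl((v+j\eta)(v'+\eta j)\bigr)+\tr(\eta^2).
\]
This form is nondegenerate.

For $\Spin_{2n+1}$ with $n>2$, let $e'$ be the projector of a square face containing the edge, and let $\nu$ be a cocharacter exposing that face. The centralizer of $\nu$ acts on $e'U$ as $\CC^*\cdot\Spin_5$. Take $c=c'+\lambda(1-e')$, where $c'\in\End(e'U)$ comes from the previous case. This element is invariant under conjugation by $\nu$, and near $e$ the fixed locus in $O$ is the orbit from the previous case. So $e$ is critical, and the Hessian splits into the known fixed part and a moving part. On the moving part, $1-e'$ contributes $\tr(vv')$. This form is nondegenerate, since $v$ and $v'$ range over mutually adjoint spaces. Any large $\lambda$ will do.
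\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Necessity.}
By Theorem~\ref{thm:A}, $G$ has a small subgroup $H$. It is unique and contains the derived group. Choose a member $U$ of $A$ on which $H$ acts nontrivially. The image of $G$ in $\GL(U)$ is $H$. So $G=H\times T'$ for a torus $T'$, and
\[
A=\{U\otimes t^p\mid p\in P\}\sqcup\{t^q\mid q\in Q\},
\]
where $0\in P$ and $P\cup Q$ generates the character lattice of $T'$. Write $\beta=\beta_H+\beta'$.

By Theorem~\ref{thm:A}, the normals of the resonant facets are cocharacters of $H$. They are therefore facet normals of the cone $C_H$ of $(H,U)$. The facet normals of $C_H$ form a single $W$-orbit and generate the cocharacter lattice of $H$. So $\beta_H$ is integral, and every resonant face is the preimage in $C$ of a face of $C_H$. The preimage of each nonzero face is resonant, because its span contains all characters of $T'$.

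The preimage $F_0$ of $\{0\}$ is generated by $Q$. Suppose that $F_0$ is resonant. Then it is the resonance center, and $O_{F_0}$ is a torus. The direct image of a regular rank one connection on this torus has $r=\vol(Q)$ \cite{Ado94}. Corollaries~\ref{cor:test} and \ref{cor:vol} give $\vol(\Omega)\le\vol(Q)$. By \cite[Lem.~3.5]{SW12}, this forces the weights outside $F_0$ to be linearly independent. So $H=\GL_n$ and $P=\{0\}$, and we have a pyramid. Hence $F_0$ is not resonant. It follows that $P\ne\{0\}$, and that the resonance centers are the preimages of the rays of $C_H$.

It remains to show that $\dim\CC P<\dim\fk$. This excludes the spin case and gives $\dim\CC P\le3$ for $\GL_n$. Suppose that $\dim\CC P\ge\dim\fk$. Choose $a_p\in\fk$ for $p\in P\smallsetminus\{0\}$, Hermitian and positive definite on $eU$, such that the map
\[
\kappa\colon\operatorname{Lie}T'\to\fk,\qquad\theta\mapsto\sum_p\pair{p,\theta}a_p,
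\]
is surjective. On the orbit $O\times T'$ consider
\[
f(y,t)=\tr(cy)+\sum_{p\ne0}(t^p-1)\tr(a_py)+\sum_qt^q,
\]
with $c$ as in Lemma~\ref{lem:edge}. This is the restriction of a linear form on $E$. At $(e,1)$, its differential agrees with an invariant form $\sigma$ on $T'$.

The Hessian of $df-\sigma$ there splits into a nondegenerate part, on the trace-orthogonal complement of $\fk$ in $T_eO$, and the form
\[
2\tr(\kappa(\theta)\eta)+\sum_{p\ne0}\tr(a_p)\pair{p,\theta}^2+\sum_q\pair{q,\theta}^2
\]
on $\fk\oplus\operatorname{Lie}T'$. The kernel of $\kappa$ is defined over $\RR$, and the last two sums together are positive definite for real $\theta$. So this form is nondegenerate as well.

By Lemma~\ref{lem:factors}(3), $J(\beta_H)$ has a composition factor $\IC(O,\calE)$. Then, for every invariant form $\sigma$ on $T'$, the module $N(\beta+\sigma)$ has the composition factor
\[
\IC(O\times T',\calE\boxtimes t^{-\beta'-\sigma}).
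\]
By Lemma~\ref{lem:crit}, it is not negligible for very general $\sigma$. Its face is not a resonance center. This contradicts Lemma~\ref{lem:open} and Corollary~\ref{cor:test}.

\emph{Sufficiency.}
Assume (1)--(3), and consider
\[
\pi\colon\End(\CC^n)\times T'\to E,\qquad(y,t)\mapsto\bigl((t^py)_{p\in P},(t^q)_{q\in Q}\bigr).
\]
This map identifies $(\End(\CC^n)\smallsetminus\{0\})\times T'$ with the union of the orbits of resonant faces. These orbits are $O_1,\dots,O_n$, where $y$ has rank $k$ on $O_k$.

Over this smooth open subset of $Y$, the symbols of our equations define a vector bundle over $\{(y,a)\mid ya=ay=0\}\times T'$. That scheme is generically reduced: at a pair of complementary projectors, the tangent space of its first factor has dimension $n^2$. So the conormal bundle of $O_k$ occurs at most once in the characteristic cycle of $N(\beta)$. By Lemma~\ref{lem:factors}, $N(\beta)$ has exactly $n$ composition factors $N_1,\dots,N_n$, where $N_k$ has support $\overline{O_k}$.

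Let $D_k$ be the intersection homology module of the matrices of rank at most $k$. The $D_k$ are the composition factors of the localization of $\CC[y]$ at $\det$, and the Fourier transform of $D_k$ is $D_{n-k}$ \cite{Rai16}. In particular, $N_k$ is a composition factor of $H^0\pi_+(D_k\boxtimes t^{-\beta'})$. The Fourier transform of this direct image is supported in the closure of the set of those $a$ for which
\[
\sum_{p\in P}a_pt^p
\]
has corank at least $k$ for some $t\in T'$. The matrices of corank at least $k$ have codimension $k^2$, and the displayed sum factors through a torus of dimension at most three. So $N_k$ is negligible for $k\ge2$.

Hence $M_A(\beta)(x)$ is the localization of the Fourier transform of the simple module $N_1$. It is nonzero by Proposition~\ref{prp:pos}, and therefore simple.
\end{proof}

\end{document}
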